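\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\Lo}{\mathcal{L}^\circ}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Correction terms and splittings along tori]{Correction terms of double branched covers\\ and splittings along tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hanselman, Marengon and Wong: the signatures of a 2-component arborescent link determine the spin $d$-invariants of its double branched cover, provided that the cover is an L-space. The proof cuts the cover along tori and follows the $d$-invariant across spin 2-handle cobordisms. It allows any number of components, and it matches each quasi-orientation with its spin structure. Independently of this, we observe that a gauge-theoretic argument of Baraglia and Hekmati for knots extends to all links.
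\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L\subset S^3$ be a link with nonzero determinant, and let $\omega$ be a \emph{quasi-orientation} of $L$, that is, an orientation taken up to overall reversal. Two invariants of $(L,\omega)$ often carry the same information. One is the classical signature. The other is the correction term \cite{OS03} of the double branched cover $\Sigma_2(L)$ in the spin structure $\s_\omega$, where $\omega\mapsto\s_\omega$ is Turaev's bijection from quasi-orientations to spin structures \cite{Tur88}. The identity
\begin{equation}\label{eq:main}
d(\Sigma_2(L),\s_\omega)=-\tfrac14\,\sigma(L,\omega)
\end{equation}
holds for quasi-alternating links \cite{MO07,DO12,LO15}, but it fails for some torus knots \cite{MO07}.

Suppose now that $\Sigma_2(L)$ is an L-space. Lin, Ruberman and Saveliev \cite{LRS} proved that \eqref{eq:main} holds after summing over $\omega$. Hanselman, Marengon and Wong \cite[Theorem 1.1]{HMW} then showed that, for 2-component arborescent links, the values of the two sides agree as unordered pairs. They compute the difference of the two $d$-invariants from the immersed curves of bordered Floer homology, and take the sum from \cite{LRS}. Our proof needs neither that computation nor the sum formula, and it gives somewhat more.

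\begin{theorem}\label{thm:main}
Let $L$ be an arborescent link such that $\Sigma_2(L)$ is an L-space. Then \eqref{eq:main} holds for every quasi-orientation $\omega$. In particular, if $L$ has two components, with quasi-orientations $\omega_1,\omega_2$ and with spin structures $\s_1,\s_2$ on $\Sigma_2(L)$, then
\[
\{d(\Sigma_2(L),\s_1),\,d(\Sigma_2(L),\s_2)\}=\{-\tfrac14\sigma(L,\omega_1),\,-\tfrac14\sigma(L,\omega_2)\}.
\]
\end{theorem}

Call a 3-manifold \emph{plumbed} if it bounds a plumbing of disk bundles over spheres along a forest. The double branched cover of an arborescent link is plumbed, and its Neumann--Siebenmann invariants $\bar\mu$ are the signatures of the link \cite{Sav00}. Theorem \ref{thm:main} is therefore a consequence of the following statement.

\begin{theorem}\label{thm:plumbed}
If $Y$ is a plumbed L-space, then $d(Y,\s)=-\frac14\bar\mu(Y,\s)$ for every spin structure $\s$ on $Y$.
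\end{theorem}

Stipsicz \cite{Sti08} proved this for links of rational surface singularities, whose plumbings are negative definite.

\subsection{Spin cobordisms, tori, and an outline of the proof of Theorem \ref{thm:main}}
We show that $\eps=4d+\bar\mu$ vanishes on plumbed L-spaces. Deleting a vertex outside the Wu set of a spin structure gives a spin 2-handle cobordism. If both ends are L-spaces, then $\eps$ takes the same value on them. The task is to find such a vertex.

An edge of the plumbing tree splits $Y$ as $M_1\cup_T M_2$, with $T$ a torus. By blowing up the edge, we can make any two slopes $a,b$ on $T$ at distance one appear as the fibers of adjacent vertices. Adjacent vertices never both lie in a Wu set, so one of the two lies outside it. Deleting that vertex replaces $Y$ by $M_1(r)\#M_2(r)$, where $r$ is $a$ or $b$. The L-space gluing theorem supplies a whole interval of slopes for which these fillings are L-spaces, and we take $a$ and $b$ in that interval. This drives an induction on the number of branch points of the tree.

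The closest earlier argument is that of Stipsicz \cite{Sti08}, who also inducts along spin cobordisms given by vertices outside the Wu set. Lisca and Owens \cite{LO15} use a related induction for quasi-alternating links. Cutting a plumbing at an edge and filling both halves is a device used by N\'emethi \cite{Nem17}. The behavior of $d$ under spin 2-handle cobordisms between L-spaces is due to Lidman, Moore and Vazquez \cite{LMV19}. What we add is the choice of slope, which keeps the cobordism spin and both of its ends L-spaces, with no definiteness assumption.

Beyond the basic properties of Heegaard Floer homology, the proof quotes the mapping cone formula and the L-space gluing results of \cite{RR17,HRW}. The latter, which are also used in \cite{HMW}, only say which fillings are L-spaces and involve no gradings. We use no result proved in \cite{HMW}, and no gauge theory.

\subsection{Organization}
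Section \ref{sec:floer} contains the Floer-theoretic input. Section \ref{sec:wu} defines $\eps$ and studies it under deletion of a vertex and splitting along a torus. Theorems \ref{thm:main} and \ref{thm:plumbed} are proved in Section \ref{sec:proof}. Section \ref{sec:general}, on which nothing else depends, explains how much heavier machinery treats links that are not arborescent.

\section{Heegaard Floer homology}\label{sec:floer}

We work over $\Z/2$. An \emph{L-space} is a rational homology sphere $Y$ with $\dim\HFhat(Y,\s)=1$ for every spin$^c$ structure $\s$, and then $d(Y,\s)$ is the grading of the generator. The $d$-invariant is additive under connected sum and changes sign with the orientation. A connected sum is an L-space exactly when both summands are. Lens spaces, among which we count $S^3$ but not $S^1\times S^2$, are L-spaces.

\subsection{Spin cobordisms between L-spaces}
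The next proposition is a case of \cite[Lemma 2.7]{LMV19}, where it is deduced from Lin's $\mathrm{Pin}(2)$-monopole Floer homology. We prove it by a dimension count in the mapping cone.

\begin{proposition}\label{prop:spin}
Let $W$ be a cobordism from an L-space $Y$ to an L-space $Y'$ consisting of a single 2-handle. If a spin structure $\uu$ on $W$ restricts to $\s$ on $Y$ and to $\s'$ on $Y'$, then
\[
d(Y',\s')-d(Y,\s)=-\tfrac14\,\sigma(W).
\]
\end{proposition}

\begin{proof}
Both ends are rational homology spheres, so $\sigma(W)=\pm1$. After reversing all orientations if necessary, we may assume that $\sigma(W)=-1$.

The spin$^c$ structures on $W$ that restrict to $\s'$ are $\uu_i=\uu+i\kappa$ for $i\in\Z$, where $\kappa$ generates the infinite cyclic kernel of $H^2(W)\to H^2(Y')$. Conjugation exchanges $\uu_i$ and $\uu_{-i}$. We use the mapping cone formula \cite[Theorem 6.1]{OS11}, in the truncated and graded form of \cite[Theorem 1.1]{HL24}, with each summand replaced by its homology. It says that, for large $N$, the graded group $\HFhat(Y',\s')$ is the homology of a complex $C$ of the form
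\[
B_{-N}\leftarrow A_{-N+\frac12}\to\cdots\leftarrow A_{-\frac12}\to B_0\leftarrow A_{\frac12}\to\cdots\leftarrow A_{N-\frac12}\to B_N,
\]
with the following standard properties.
\begin{enumerate}
\item $B_i$ is the one-dimensional space $\HFhat(Y,\uu_i|_Y)$, with its grading raised by $\frac14(c_1(\uu_i)^2+1)$.
\item $A_j$ is $\HFhat$ of a large surgery on the attaching circle, in a single spin$^c$ structure. The two arrows leaving $A_j$ are induced by the cobordism from that surgery to $Y$ \cite[Theorem 4.1]{OS11}. In particular, $A_j$ has odd dimension.
\item Conjugation invariance of these cobordism maps \cite[Theorem 3.6]{OS06} gives isomorphisms $A_j\cong A_{-j}$ and $B_i\cong B_{-i}$ that commute with the arrows.
\end{enumerate}

Now $B_0$ is a subcomplex, and $C/B_0=C_-\oplus C_+$, where $C_-$ and $C_+$ collect the terms of negative and positive index. The complex $C_+$ has $2N$ terms, each of odd dimension, so $\dim H_*(C_+)$ is even. By (3), $C_-\cong C_+$. Hence $\dim H_*(C/B_0)$ is divisible by $4$. On the other hand, the long exact sequence of the pair gives
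\[
\dim H_*(C/B_0)\le\dim H_*(C)+\dim B_0=2.
\]
So $H_*(C/B_0)=0$, and $B_0$ generates $H_*(C)$. Since $c_1(\uu_0)=0$, property (1) gives $d(Y',\s')=d(Y,\s)+\frac14$.
\end{proof}

\subsection{Common L-space slopes}
Let $M$ be a compact oriented 3-manifold with torus boundary. Its slopes are the rational points of a circle $\mathbb{RP}^1$, and the \emph{distance} between two slopes is their minimal intersection number. Write $M(r)$ for the Dehn filling along $r$. Let $\Lo(M)$ be the interior of the set of slopes $r$ for which $M(r)$ is an L-space.

\begin{theorem}\label{thm:gluing}\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.6]{RR17} If $\Lo(M)$ is nonempty, then it is the set of slopes in an open arc whose endpoints are rational and possibly equal.
\item \cite[Theorem 1.14]{HRW} If $M_1$ and $M_2$ have incompressible torus boundary and $M_1\cup_T M_2$ is an L-space, then every slope on $T$ lies in $\Lo(M_1)\cup\Lo(M_2)$.
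\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:slopes}
Under the hypotheses of Theorem \ref{thm:gluing}(2), there are slopes $a,b$ on $T$ at distance one such that $M_1(a)$, $M_2(a)$, $M_1(b)$ and $M_2(b)$ are all L-spaces.
\end{corollary}

\begin{proof}
The rational longitude of $M_2$ is not in $\Lo(M_2)$, so $\Lo(M_1)$ is nonempty and is an arc. An endpoint of this arc lies in the open set $\Lo(M_2)$. Thus $\Lo(M_1)\cap\Lo(M_2)$ is open and nonempty. Choose $a$ in this set, and any slope $c$ at distance one from $a$. The slopes $c+ka$ are at distance one from $a$ and converge to $a$, so we can take $b=c+ka$ with $k$ large.
\end{proof}

\section{An invariant from Wu sets}\label{sec:wu}

\subsection{Wu sets and the invariant $\eps$}
For an integer-weighted forest $\Gamma$, let $X_\Gamma$ be the plumbed 4-manifold and $Y_\Gamma$ its boundary. Thus $X_\Gamma$ has one 0-handle, and one 2-handle for each vertex. Disjoint union of forests corresponds to connected sum of the boundaries. We identify each vertex with its sphere in $X_\Gamma$, and a set of vertices with the sum of their homology classes.

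A \emph{Wu set} is a set $S$ of vertices with $S\cdot v\equiv v\cdot v\pmod 2$ for every vertex $v$. The following fact is well known; see \cite{Sti08}.

\begin{lemma}\label{lem:independent}
No two vertices of a Wu set are adjacent.
\end{lemma}

\begin{proof}
For $v\in S$, the congruence says that $v$ has an even number of neighbors in $S$. The subforest spanned by $S$ therefore has no vertex of valence one, and so it has no edge.
\end{proof}

Wu sets correspond bijectively to spin structures on $Y_\Gamma$ \cite[Proposition 5.7.11]{GS99}. The spin structure $\s_S$ corresponding to $S$ is the one that extends over the complement in $X_\Gamma$ of the spheres in $S$, but across none of those spheres. The Neumann--Siebenmann invariant \cite{Neu80,Sie80} is
\[
\bar\mu(Y_\Gamma,\s_S)=\sigma(X_\Gamma)-S\cdot S.
\]
By \cite{Neu80}, it depends only on the oriented spin manifold and not on $\Gamma$. It is visibly additive under connected sum.

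\begin{definition}
For a plumbed rational homology sphere $Y$ with a spin structure $\s$, let
\[
\eps(Y,\s)=4d(Y,\s)+\bar\mu(Y,\s).
\]
We say that $\eps$ \emph{vanishes on $Y$} if $\eps(Y,\s)=0$ for every spin structure $\s$.
\end{definition}

Both terms are additive. So if $\eps$ vanishes on $Y_1$ and on $Y_2$, then it vanishes on $Y_1\#Y_2$.

\subsection{Effect of deleting a vertex on $\eps$}

\begin{lemma}\label{lem:delete}
Let $S$ be a Wu set of $\Gamma$ and let $u$ be a vertex not in $S$, so that $S$ is also a Wu set of $\Gamma-u$. If $Y_\Gamma$ and $Y_{\Gamma-u}$ are L-spaces, then
\[
\eps(Y_\Gamma,\s_S)=\eps(Y_{\Gamma-u},\s_S).
\]
\end{lemma}

\begin{proof}
Write $X_\Gamma=X_{\Gamma-u}\cup W$, where $W$ is the cobordism given by the 2-handle of $u$. The spheres in $S$ lie in the interior of $X_{\Gamma-u}$. The spin structure on their complement therefore restricts to a spin structure on $W$, which induces $\s_S$ at both ends. By Proposition \ref{prop:spin}, $4d$ changes by $-\sigma(W)$ from $Y_{\Gamma-u}$ to $Y_\Gamma$. By Novikov additivity, $\bar\mu$ changes by $\sigma(X_\Gamma)-\sigma(X_{\Gamma-u})=\sigma(W)$.
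\end{proof}

\subsection{Effect of splitting along a torus on $\eps$}\label{sec:split}
Let $\Gamma$ be a tree. The manifold $Y_\Gamma$ is a union of circle bundles over punctured spheres, one for each vertex, glued along tori, one for each edge. Fix an edge $e$ with endpoints $v_1,v_2$, and let $\Gamma_i$ be the component of $\Gamma-e$ containing $v_i$. The torus $T$ of $e$ gives a splitting
\[
Y_\Gamma=M_1\cup_T M_2 .
\]
The circle fibers $f_1,f_2$ of $v_1,v_2$ are slopes on $T$ at distance one. By the construction of the plumbing, $M_1(f_2)=Y_{\Gamma_1}$ and $M_2(f_1)=Y_{\Gamma_2}$. Filling $M_1$ along $f_2+kf_1$ instead of $f_2$ changes the weight of $v_1$ by $\pm k$.

\begin{lemma}\label{lem:subdivide}
Let $a,b$ be slopes on $T$ at distance one. By subdividing $e$ and changing the weights of $v_1$ and $v_2$, one can obtain a tree $\Gamma'$ with $Y_{\Gamma'}=Y_\Gamma$ and with two adjacent new vertices $u_a,u_b$ such that, for $r\in\{a,b\}$, the two components of $\Gamma'-u_r$ represent $M_1(r)$ and $M_2(r)$.
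\end{lemma}

\begin{proof}
Blowing up an edge inserts a vertex of valence two and weight $\pm1$, and changes the two neighboring weights, without changing the 3-manifold \cite{Neu81}. The circle bundle of the new vertex is a collar of the torus of the edge. If the endpoints of the edge have fibers $x$ and $y$, then the new fiber is $x+y$ for one sign of the blow-up and $x-y$ for the other.

By blowing up and passing to one of the two new edges, we can thus replace $(x,y)$ by any of $(x,y\pm x)$ and $(x\pm y,y)$. Starting from $e$, make one move of each of these two kinds, so that both endpoints of the current edge are new vertices. Since the moves generate $\mathit{SL}_2(\Z)$, further moves lead to an edge whose endpoints $u_a,u_b$ have fibers $a,b$.

Finally, apply the description of fillings above to each of the two edges at $u_r$. It shows that the components of $\Gamma'-u_r$ represent the fillings of $M_1$ and $M_2$ along the fiber $r$ of $u_r$.
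\end{proof}

Every slope is at distance one from some other slope, so the lemma shows in particular that all fillings of $M_1$ and $M_2$ are plumbed.

\begin{proposition}[Effect of splitting on $\eps$]\label{prop:split}
Suppose that $Y_\Gamma=M_1\cup_T M_2$ is an L-space, and let $a,b$ be slopes on $T$ at distance one. If $M_1(a)$, $M_2(a)$, $M_1(b)$ and $M_2(b)$ are L-spaces on which $\eps$ vanishes, then $\eps$ vanishes on $Y_\Gamma$.
\end{proposition}

\begin{proof}
Take $\Gamma'$ as in Lemma \ref{lem:subdivide}. Let $\s$ be a spin structure on $Y_\Gamma=Y_{\Gamma'}$, and let $S$ be its Wu set in $\Gamma'$. By Lemma \ref{lem:independent}, there is $r\in\{a,b\}$ with $u_r\notin S$. The manifold $Y_{\Gamma'-u_r}=M_1(r)\#M_2(r)$ is an L-space on which $\eps$ vanishes. Lemma \ref{lem:delete} gives $\eps(Y_\Gamma,\s)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

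It remains to choose the edge and the two slopes in Proposition \ref{prop:split}.

\begin{proof}[Proof of Theorem \ref{thm:plumbed}]
We must show that $\eps$ vanishes on every L-space $Y=Y_\Gamma$. By additivity, we may assume that $\Gamma$ is a tree. We may also assume that every vertex has valence at most three. Indeed, a vertex of higher valence can be replaced by two vertices of smaller valence joined through a vertex of weight zero, without changing $Y$; this is the inverse of the move R3 of \cite{Neu81}. We induct on the number $n$ of vertices of valence three, and use the notation of Section \ref{sec:split}.

\smallskip
\emph{Case 1: $n=0$.} Here $\Gamma$ is linear and $Y$ is a lens space. We use a second induction, on $p=|H_1(Y)|$. If $p=1$, then $Y=S^3$ and $d=\bar\mu=0$.

If $p\ge2$, represent $Y$ by a linear tree with at least one edge, and split along any edge. Both $M_1$ and $M_2$ are solid tori. In a suitable basis of $H_1(T)$, their meridians are $(1,0)$ and $(q,p)$ with $0<q<p$. Take $a=(0,1)$ and $b=(1,1)$. Then $M_1(a)=M_1(b)=S^3$, while $M_2(a)$ and $M_2(b)$ are lens spaces of orders $q$ and $p-q$. By induction, $\eps$ vanishes on all four fillings, and Proposition \ref{prop:split} applies.

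\smallskip
\emph{Case 2: $n=1$.} Split along an edge whose endpoint $v_1$ is the vertex of valence three. Then $M_2$ is a solid torus and $\Gamma_1$ is linear. For the slope $r_k=f_2+kf_1$, both $M_1(r_k)$ and $M_2(r_k)$ are therefore lens spaces or $S^1\times S^2$.

Since $Y$ is a rational homology sphere, each $M_i$ is a rational homology solid torus, and so it has only one filling with $b_1>0$. For large $k$, the four fillings along $a=r_k$ and $b=r_{k+1}$ are thus lens spaces. Case 1 and Proposition \ref{prop:split} show that $\eps$ vanishes on $Y$.

\smallskip
\emph{Case 3: $n\ge2$.} Split along an edge that separates two vertices of valence three. By Lemma \ref{lem:subdivide}, every filling of $M_1$ or $M_2$ is represented by a tree with all valences at most three and with fewer than $n$ vertices of valence three. By induction, $\eps$ vanishes on each such filling that is an L-space.

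If both $M_1$ and $M_2$ have incompressible boundary, then Corollary \ref{cor:slopes} provides the slopes required by Proposition \ref{prop:split}, and we are done.

Otherwise one of them, say $M_2$, has compressible boundary, so it is the connected sum of a solid torus and a closed manifold $Z$. Let $m$ be the meridian of the solid torus, and let $r$ be a slope at distance one from $m$. Then $Z=M_2(r)$ and
\[
Y=M_1(m)\#M_2(r).
\]
Both summands are L-spaces because $Y$ is one. Hence $\eps$ vanishes on both, and so it vanishes on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L$ is the arborescent link of a weighted forest $\Gamma$, then $\Sigma_2(L)=Y_\Gamma$ \cite{Sie80}. By \cite[Theorem 5]{Sav00}, in our normalization of $\bar\mu$, we have $\bar\mu(\Sigma_2(L),\s_\omega)=\sigma(L,\omega)$ for every quasi-orientation $\omega$. Theorem \ref{thm:plumbed} now gives \eqref{eq:main}. The statement about two components follows because $\omega\mapsto\s_\omega$ is a bijection.
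\end{proof}

\section{Links that are not arborescent}\label{sec:general}

Question 1.2 of \cite{HMW} asks whether \eqref{eq:main} holds for every link whose double branched cover is an L-space. For knots this is contained in \cite{LRS}, and Baraglia and Hekmati \cite[Theorem 1.6]{BH24} gave a second proof using equivariant Seiberg--Witten--Floer cohomology. We record that their argument answers the question in general. In contrast with the preceding sections, nearly all of the work here lies in the theorem being quoted.

\begin{theorem}[{\cite[Theorems 1.4(5) and 1.5(1)]{BH24}}]\label{thm:BH}
Let $X$ be a smooth compact oriented 4-manifold with $b_1(X)=0$ whose boundary is an L-space $Y$. Suppose that a smooth orientation-preserving involution of $X$ preserves a spin structure $\uu$ and acts as $-1$ on $H^2(X;\mathbb{R})$. Then $-\sigma(X)\le 4d(Y,\uu|_Y)$.
\end{theorem}

This is the case $G=\Z/2$, $c=1$ of the cited results. Their hypotheses hold because every central extension of $\Z/2$ by $S^1$ splits, and because a sum of sign representations has nonzero mod 2 Euler class. For the identification of the Seiberg--Witten notions of L-space and $d$-invariant with the Heegaard Floer ones, see \cite{LM18} and the references there.

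\begin{corollary}
If $L\subset S^3$ is any link such that $\Sigma_2(L)$ is an L-space, then \eqref{eq:main} holds for every quasi-orientation $\omega$.
\end{corollary}

\begin{proof}
Push a connected Seifert surface for $(L,\omega)$ into $B^4$, and let $X$ be the double cover branched along it. Then $X$ is simply connected and spin, with $\sigma(X)=\sigma(L,\omega)$, and its unique spin structure restricts to $\s_\omega$ \cite{DO12}. The covering involution acts as $-1$ on $H^2(X;\mathbb{R})$, since the quotient is a ball. Applying Theorem \ref{thm:BH} to $X$ and to $-X$ gives the two inequalities that make up \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{LMV19}

\bibitem[BH24]{BH24}
D. Baraglia and P. Hekmati, \emph{Equivariant Seiberg--Witten--Floer cohomology}, Algebr. Geom. Topol. 24 (2024); arXiv:2108.06855.

\bibitem[DO12]{DO12}
A. Donald and B. Owens, \emph{Concordance groups of links}, Algebr. Geom. Topol. 12 (2012), 2069--2093.

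\bibitem[GS99]{GS99}
R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[HL24]{HL24}
M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, Quantum Topol. 15 (2024); arXiv:1901.02488.

\bibitem[HMW]{HMW}
J. Hanselman, M. Marengon and B. Wong, \emph{Correction terms of double branched covers and symmetries of immersed curves}, arXiv:2408.02857.

\bibitem[HRW]{HRW}
J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024); arXiv:1604.03466. The theorem number is that of the preprint, as cited in \cite{HMW}.

\bibitem[LM18]{LM18}
T. Lidman and C. Manolescu, \emph{The equivalence of two Seiberg--Witten Floer homologies}, Ast\'erisque 399 (2018).

\bibitem[LMV19]{LMV19}
T. Lidman, A. H. Moore and M. Vazquez, \emph{Distance one lens space fillings and band surgery on the trefoil knot}, Algebr. Geom. Topol. 19 (2019); arXiv:1710.07418.

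\bibitem[LO15]{LO15}
P. Lisca and B. Owens, \emph{Signatures, Heegaard Floer correction terms and quasi-alternating links}, Proc. Amer. Math. Soc. 143 (2015), 907--914.

\bibitem[LRS]{LRS}
J. Lin, D. Ruberman and N. Saveliev, \emph{On the Fr{\o}yshov invariant and monopole Lefschetz number}, arXiv:1802.07704.

\bibitem[MO07]{MO07}
C. Manolescu and B. Owens, \emph{A concordance invariant from the Floer homology of double branched covers}, Int. Math. Res. Not. (2007), Art. ID rnm077.

\bibitem[N\'em17]{Nem17}
A. N\'emethi, \emph{Links of rational singularities, L-spaces and LO fundamental groups}, Invent. Math. 210 (2017), 69--83.

\bibitem[Neu80]{Neu80}
W. D. Neumann, \emph{An invariant of plumbed homology spheres}, Topology Symposium, Siegen 1979, Lecture Notes in Math. 788, Springer, 1980, 125--144.

\bibitem[Neu81]{Neu81}
W. D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

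\bibitem[OS03]{OS03}
P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem[OS06]{OS06}
P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006), 326--400.

\bibitem[OS11]{OS11}
P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011), 1--68.

\bibitem[RR17]{RR17}
J. Rasmussen and S. D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. 322 (2017), 738--805.

\bibitem[Sav00]{Sav00}
N. Saveliev, \emph{A surgery formula for the $\bar\mu$-invariant}, Topology Appl. 106 (2000), 91--102.

\bibitem[Sie80]{Sie80}
L. Siebenmann, \emph{On vanishing of the Rohlin invariant and nonfinitely amphicheiral homology 3-spheres}, Topology Symposium, Siegen 1979, Lecture Notes in Math. 788, Springer, 1980, 172--222.

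\bibitem[Sti08]{Sti08}
A. I. Stipsicz, \emph{On the $\bar\mu$-invariant of rational surface singularities}, Proc. Amer. Math. Soc. 136 (2008), 3815--3823.

\bibitem[Tur88]{Tur88}
V. G. Turaev, \emph{Classification of oriented Montesinos links via spin structures}, Topology and geometry---Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 271--289.

\end{thebibliography}

\end{document}
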